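\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\one}{\mathbf 1}

\title{THE MULTI-ARMED BANDIT PROBLEM: UNIFORMLY EFFICIENT AND MINIMAX NON-PARAMETRIC SOLUTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan (2020) proved that subsample-mean comparison (SSMC) attains the Lai--Robbins bound at each fixed configuration of an unspecified one-parameter exponential family. Procedures that know the family have stronger guarantees: Lai's uniform bound, asymptotically minimal Bayes risk, and worst-case regret of the optimal order. We show that none of these requires knowledge of the family. A finite-sample bound shows that SSMC itself is uniformly efficient and asymptotically Bayes. We find exactly how much forced exploration it needs, determine its regret at a fixed configuration up to a bounded term, and show that its worst-case regret with $K$ arms and $N$ trials has order $\sqrt{KN\log K}$. A phased version, with no tuning and no forced exploration, is uniformly efficient and has the optimal worst-case order $\sqrt{KN}$. The main tool is a distribution-free inequality for moving sums.
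\end{abstract}

\section{Introduction}

Lai and Robbins (1985) showed that a uniformly good allocation procedure must sample an inferior arm $k$ at least $(1+o(1))(\log N)/D_k$ times in $N$ trials, where $D_k$ is the Kullback--Leibler (KL) information between that arm and the best one. Their bound concerns a fixed configuration. Lai (1987) found its correct form when the arms may be close. His upper confidence bound rule samples arm $k$ about $\log(ND_k)/D_k$ times, uniformly as $ND_k\to\infty$. This uniform bound yields the minimal Bayes risk, and replacing $\log(ND_k)$ by $\log N$ would double that risk. Kaufmann (2018) and Ren and Zhang (2024) gave finite-sample analyses of rules of this type.

A third criterion is the worst-case regret, whose optimal order $\sqrt{KN}$ was attained by Audibert and Bubeck (2009). M\'enard and Garivier (2017) and Jin, Xu, Xiao and Anandkumar (2022) attained this order together with the Lai--Robbins bound in exponential families. Like Lai's rule, their procedures are built from the KL information of a known family.

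Baransi, Maillard and Mannor (2014) introduced subsampling as a way to dispense with such knowledge. Chan (2020, Theorem 1) proved that his SSMC procedure attains the Lai--Robbins bound in every one-parameter exponential family. Baudry, Kaufmann and Maillard (2020) and Baudry, Russac and Capp\'e (2021) did the same for other subsampling schemes, and the former removed forced exploration for Bernoulli, normal and Poisson rewards. Ramdas (2026) characterized the known classes of distributions in which the first-order bound can be attained. These efficiency results all concern a fixed configuration. We know of no uniform, Bayes or minimax optimality result for a procedure that is efficient without knowing the family.

This paper supplies such results. For SSMC we replace the pointwise limit in Chan's theorem by a finite-sample bound with leading term $\log(ND_k)/D_k$. We weaken his condition on forced exploration to one that is necessary and sufficient, and under his own condition we find the exact second-order term. SSMC misses the minimax order by exactly a factor $\sqrt{\log K}$, and we remove this factor with a phased subsample comparison (PSC).

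Section 2 describes the two procedures. Section 3 states the results on efficiency and Section 4 those on worst-case regret. Section 5 discusses their scope. The proofs are in Section 6, except for the inequality on moving sums, which is proved in the Appendix.

\section{Subsample comparisons}

There are $K\ge2$ independent arms. Arm $k$ yields i.i.d.\ rewards $Y_{k1},Y_{k2},\ldots$ with density $f_{\theta_k}$, where
\begin{equation}\label{fam}
f_\theta(y)=e^{\theta y-\psi(\theta)},\qquad\theta\in\Theta,
\end{equation}
with respect to a measure that is not concentrated at one point, and $\Theta$ is the interior of $\{\psi<\infty\}$. The procedures know neither the family nor the horizon $N\ge K$.

Let $D(\theta,\theta')=E_\theta\log(f_\theta/f_{\theta'})$, $\theta_*=\max_k\theta_k$, $D_k=D(\theta_k,\theta_*)$ and $\Delta_k=\psi'(\theta_*)-\psi'(\theta_k)$. If $N_k$ of the first $N$ observations come from arm $k$, the regret is $R_N=\sum_k\Delta_kEN_k$. Throughout, $\Theta_0$ is a compact subinterval of $\Theta$. The letters $C,\kappa$ denote positive absolute constants, and $C_0,\kappa_0$ denote positive constants that depend only on the family, $\Theta_0$ and $K$. Their values may change from line to line.

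\subsection{Review of optimality criteria}

A procedure is \emph{efficient} if $D_kEN_k\le(1+o(1))\log N$ for every inferior arm of every configuration. We call it \emph{uniformly efficient} if, for every $\Theta_0$,
\begin{equation}\label{unif}
D_kEN_k\le(1+o(1))\log(ND_k)\quad\text{uniformly on $\Theta_0^K$ as }ND_k\to\infty.
\end{equation}

Let $\pi$ be a positive continuous prior density on $\Theta_0^K$. Lai (1987, Theorem 3) showed that the infimum of $\int R_N\,\pi\,d\theta$ over all procedures, including those that know the family, $\pi$ and $N$, is asymptotic to
\begin{equation}\label{bayes}
\frac{(\log N)^2}{2}\sum_{k=1}^K\int_{\Theta_0^{K-1}}\pi(\theta)\Big|_{\theta_k=\max_{j\ne k}\theta_j}\ \prod_{j\ne k}d\theta_j.
\end{equation}
Finally, every procedure has $R_N\ge\kappa\sqrt{KN}$ for some unit-variance normal arms with means in $[0,1]$; see Lattimore and Szepesv\'ari (2020, Theorem 15.2).

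\subsection{Subsample-mean comparisons}

A \emph{window} is a run of consecutive observations. Let $S_k(v)=Y_{k1}+\cdots+Y_{kv}$, and let
\[
L_k(m,v)=\min_{0\le t\le m-v}[S_k(t+v)-S_k(t)]
\]
be the smallest sum of a window of length $v$ among the first $m$ rewards of arm $k$. Chan's procedure uses a non-negative, non-decreasing sequence $c_n$ to force exploration.

\medskip\noindent\underline{Subsample-mean comparison (SSMC)}

\smallskip\noindent The first round samples every arm once. A later round, which begins with $n_k$ observations from arm $k$ and $n$ in all, runs as follows.
\begin{enumerate}
\item The leader $\zeta$ is an arm with the largest $n_k$. Ties go to the larger sample mean, then to the previous leader, and are otherwise broken at random.
\item An arm $k$ wins if $n_k<n_\zeta$ and either $n_k<c_n$ or $S_k(n_k)\ge L_\zeta(n_\zeta,n_k)$.
\item Each winning arm is sampled once, in random order. If no arm wins, the leader is sampled.
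\end{enumerate}
Chan's Theorem 1 states that SSMC is efficient in (\ref{fam}) if
\begin{equation}\label{chan}
c_n=o(\log n)\quad\text{and}\quad c_n/\log\log n\to\infty.
\end{equation}
He counts rounds rather than observations. This makes no difference to first order, since a round has between 1 and $K$ observations.

\subsection{Phased subsample comparisons}

In PSC each arm $k$ has two separate \emph{challenge samples}, with partial sums $S_k(v)$ and $S_k'(v)$. They start empty and are kept from phase to phase. No other observations are reused.

\medskip\noindent\underline{Phased subsample comparison (PSC)}

\smallskip\noindent The first leader is chosen uniformly at random. For $m=1,2,4,\ldots$, phase $m$ runs as follows.
\begin{enumerate}
\item Sample the leader $\zeta$ a total of $Km$ times. The first $m$ of these rewards and the next $m$ form two \emph{reference samples}, with window minima $L$ and $L'$.
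\item Let $m_v=\min\{m,\lceil v\log^2(em/v)\rceil\}$. An arm $k\ne\zeta$ fails the first test if $S_k(v)<L(m,v)$ for some $v\le m$. It fails the second test if $S_k'(v)<L'(m_v,v)$ for some $v\le m$. Each test goes through $v=1,\ldots,m$, extends its challenge sample only when needed, and stops at the first failure.
\item The leader and all arms that pass at least one test enter a knockout tournament, with byes in the first round only. In a match of round $s$, both arms are sampled $\lceil(3/2)^sm\rceil$ times and the larger sum advances, with ties settled by a fair coin. The winner leads the next phase.
\end{enumerate}

Step 1 makes the effective horizon $N/K$, as in the index of Audibert and Bubeck (2009). The second test takes the place of forced exploration. Tournaments whose matches grow longer from round to round go back to Feige, Raghavan, Peleg and Upfal (1994).

\section{Efficiency}

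\begin{thm}\label{thm1}
Let $\theta_1,\ldots,\theta_K\in\Theta_0$ and $A=ND_k\ge e^e$. For every sequence $c_n$, SSMC satisfies
\begin{equation}\label{main}
D_kEN_k\le\log A+C_0\Big[\log\log A+D_kc_N+\sum_{1/D_k\le m\le N}\frac1{m(1+c_m)}\Big].
\end{equation}
In particular SSMC is uniformly efficient in every family {\rm(\ref{fam})} if
\begin{equation}\label{weak}
c_n=o(\log n)\quad\text{and}\quad c_n\to\infty.
\end{equation}
\end{thm}

\begin{cor}\label{cor1}
Under {\rm(\ref{weak})}, the Bayes risk of SSMC is asymptotic to the minimal value {\rm(\ref{bayes})}, for every family {\rm(\ref{fam})} and every positive continuous prior density on $\Theta_0^K$.
\end{cor}

The next theorem gives the sharp hypothesis and the sharp conclusion at a fixed configuration. Several arms may be optimal.

\begin{thm}\label{thm2}
{\rm(a)} SSMC is efficient for all $K$ and all families {\rm(\ref{fam})} if and only if {\rm(\ref{weak})} holds.

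{\rm(b)} Under {\rm(\ref{chan})}, every inferior arm of every configuration satisfies
\[
EN_k=\frac{\log N-\frac12\log\log N}{D_k}+O(1).
\]
\end{thm}

\section{Minimax regret}

Let $\sigma^2$ be the maximum of the variance $\psi''$ on $[\min_k\theta_k,\max_k\theta_k]$. It is unknown to the procedures. The constant $C$ in the two theorems below is the same for all families.

\begin{thm}\label{thm3}
For every family {\rm(\ref{fam})} and every sequence $c_n$, SSMC satisfies
\[
R_N\le C\sigma\sqrt{KN\log K}+(2+c_N)\sum_k\Delta_k.
\]
Conversely, for every sequence $c_n$ and all $N\ge K\log K$, there are unit-variance normal arms with means in $[0,1]$ for which SSMC has $R_N\ge\kappa\sqrt{KN\log K}$.
\end{thm}

Garivier, Kaufmann and Lattimore (2016) noted the same factor $\sqrt{\log K}$ for a version of Lai's rule. PSC avoids it and meets all the criteria of Section 2.1 at once.

\begin{thm}\label{thm4}
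For every family {\rm(\ref{fam})}, PSC has the following properties.

{\rm(a)} $R_N\le C\sigma\sqrt{KN}+C\sum_k\Delta_k$.

{\rm(b)} If $\theta_1,\ldots,\theta_K\in\Theta_0$ and $A=ND_k\ge e^e$, then
\[
D_kEN_k\le\log A+C_0\log\log A.
\]
Hence PSC is uniformly efficient, and its Bayes risk is asymptotic to {\rm(\ref{bayes})}.
\end{thm}

\section{Discussion}

The main danger in a subsample comparison is that an optimal arm starts badly and is then shut out by an inferior leader. Suppose that the two arms have the same distribution and the leader has $m$ observations. By symmetry, a challenger with $v$ observations loses with probability at most $v/m$. Summing over $v\le V$ gives $V^2/m$. A bound of this kind suffices at a fixed configuration, where only $V=O(\log m)$ matters. It is too weak for close arms, where $V$ can be comparable to $m$. Lemma \ref{lem1} improves it to $CV/m$ for every distribution, and its proof uses the overlap of the windows.

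Some structure is needed for Theorem \ref{thm4}. Hadiji and Stoltz (2023) showed that, over all bounded distributions with unknown range, no procedure has both logarithmic regret and a scale-free worst-case bound of order $\sqrt N$.

The results concern leading terms and orders. Our absolute constants are large, and we make no claim about the numerical performance of PSC. We also do not claim that the remainder $\log\log A$ is optimal. For normal rewards with a known variance bound, Ren and Zhang (2024) obtain a smaller one.

\section{Proofs of Theorems \ref{thm1}--\ref{thm4}}

Let arm 1 be optimal and put $\delta_k=\theta_1-\theta_k$. The family is stochastically increasing in $\theta$, so samples with different parameters can be coupled monotonically. For $\theta<\theta'$ let $\ell=\log(f_{\theta'}/f_\theta)$, an increasing affine function, and let
\[
H=H(\theta,\theta')=\tfrac12[\psi(\theta)+\psi(\theta')]-\psi(\bar\theta),\qquad\bar\theta=\tfrac12(\theta+\theta').
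\]
Then $E_\theta e^{\ell/2}=E_{\theta'}e^{-\ell/2}=e^{-H}$. Let $Z$ be a random walk with steps $\ell$ under $\theta'$, or with steps $-\ell$ under $\theta$. The maximal inequality for non-negative martingales gives
\begin{equation}\label{v1}
P(Z(v)\le y\text{ for some }v\ge V)\le e^{y/2-VH}.
\end{equation}
In the same way, independent sums of rewards $S^+$ and $S^-$, with parameters at least $\theta'$ and at most $\theta$, satisfy
\begin{equation}\label{v2}
P(S^+(v)\le S^-(v)\text{ for some }v\ge V)\le e^{-2VH}.
\end{equation}

On $\Theta_0$, both $H$ and $D(\theta,\theta')$ are within a factor $C_0$ of $(\theta'-\theta)^2$. On an interval where $\psi''\le\sigma^2$, the KL information is at least the squared difference of the means divided by $2\sigma^2$. Since $2H=D(\bar\theta,\theta)+D(\bar\theta,\theta')$, on such an interval
\begin{equation}\label{pin}
H\ge[\psi'(\theta')-\psi'(\theta)]^2/(8\sigma^2).
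\end{equation}

We begin with four supporting lemmas. In the first two, $X_1,X_2,\ldots$ and $Y_1,Y_2,\ldots$ are independent i.i.d.\ sequences, $S(v)=X_1+\cdots+X_v$, and $L(m,v)$ is the smallest sum of a window of length $v$ in $Y_1,\ldots,Y_m$.

\begin{lem}\label{lem1}
If $X_1$ and $Y_1$ have the same distribution on the real line, then for $1\le V\le m$,
\[
P(S(v)<L(m,v)\text{ for some }v\le V)\le CV/m.
\]
\end{lem}

The proof is in the Appendix. We combine the lemma with a change of measure, which Chan (2020, Lemma 5) used at a single sample size.

\begin{lem}\label{lem2}
Let $X_t\sim f_{\theta'}$ and $Y_t\sim f_\theta$ with $\theta<\theta'$. Put $a=mH(\theta,\theta')$ and, for $v_0\ge0$,
\[
\beta(m,v_0)=P(S(v)<L(m,v)\text{ for some }v\text{ with }\max(1,v_0)\le v\le m).
\]
{\rm(a)} $\beta(m,v_0)\le Ca^{-1}e^{-v_0H/2}+Ca^{-2}$. In particular $\beta(m,v_0)\le C/a$.

\noindent{\rm(b)} If $\theta,\theta'\in\Theta_0$ and $a\ge e$, then $\displaystyle\beta(m,v_0)\le\frac{C_0}a\Big(\frac1{\log a}+\frac1{1+v_0}\Big)$.
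\end{lem}

\begin{proof}
We may assume that $a$ is large. Replace each observation $y$ by $\ell(y)$. This does not change the event, and it makes $S$ a log-likelihood ratio. By (\ref{v2}), the indices $v\ge V:=a^{1/4}/H$ contribute at most $C/a^2$. Cover the other indices by intervals $[U,2U)$, where $U\in\{1,2,4,\ldots\}$ and $v_0/2<U\le V$.

Suppose that numbers $g_U$ satisfy
\begin{equation}\label{gU}
P(Y_1+\cdots+Y_v\le-g_U\text{ for all }v\in[U,2U))\ge\tfrac14a^{-1/4}.
\end{equation}
Cut $Y_1,\ldots,Y_m$ into disjoint stretches of length $2U$. Then $L(m,v)\le-g_U$ for all $v\in[U,2U)$, except on an event of probability at most $\exp(-a^{-1/4}m/(16U))$. As $m/U\ge a^{3/4}$, these probabilities sum to at most $C/a^2$. Off the exceptional event, the likelihood ratio at the first $v\in[U,2U)$ with $S(v)<L(m,v)$ is at most $e^{-g_U}$. Change the law of the $X_t$ to $f_\theta$ up to this stopping time and apply Lemma \ref{lem1}. This gives
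\begin{equation}\label{sumU}
\beta(m,v_0)\le\frac C{a^2}+\frac Cm\sum_UUe^{-g_U}.
\end{equation}

For (a), (\ref{v1}) shows that $g_U=2UH-2\log2$ satisfies (\ref{gU}). The sum in (\ref{sumU}) is then at most $4e^{-v_0H/2}\sum_UUe^{-UH}\le Ce^{-v_0H/2}/H$.

For (b), let $\delta=\theta'-\theta$ and $s=s_0\min\{1,\sqrt{(\log a)/U}\}$, where $s_0>0$ is small and depends only on the family and $\Theta_0$. Then
\[
\log E_{\theta-s}e^{\ell}=\psi(\theta'-s)-\psi(\theta-s)-\psi(\theta')+\psi(\theta)\le-\kappa_0\delta s.
\]
With $g_U=\kappa_0\delta sU-\log2$, the maximal inequality shows that the event in (\ref{gU}) has probability at least $\frac12$ under $\theta-s$. For $2U$ observations, the likelihood ratio of $\theta-s$ to $\theta$ has second moment
\[
\exp\{2U[\psi(\theta-2s)-2\psi(\theta-s)+\psi(\theta)]\}\le a^{1/4}
\]
under $\theta$, if $s_0$ is small enough. So (\ref{gU}) follows from the Cauchy--Schwarz inequality. The sum in (\ref{sumU}) is now at most
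\[
2\sum_UU\big(e^{-\kappa_0\delta\sqrt{U\log a}}+e^{-\kappa_0\delta U}\big)\le\frac{C_0}{\delta^2\log a}+\frac{C_0}{\delta^2(1+v_0)},
\]
where we used $e^{-x}\le x^{-2}$ for the second term.
\end{proof}

The next lemma bounds the number of comparisons that an inferior arm wins.

\begin{lem}\label{lem3}
Let $\theta>\theta_k$ and $H=H(\theta_k,\theta)$. Take at most $r$ i.i.d.\ samples, independent of $S_k$, each of size at most $n$ and with parameter at least $\theta$. Call $v\ge1$ a \emph{win} if $S_k(v)$ is at least the sum of some window of length $v$ in one of these samples. Let $W=W(\theta,n)$ be the number of wins, and let $Q=r(1+nH)$.

{\rm(a)} $P(v\text{ is a win})\le C\sqrt Q\,e^{-vH}$.

{\rm(b)} $E(W\one_F)\le CpH^{-1}\log(eQ/p)$ for every event $F$ with $P(F)\le p\le1$.

{\rm(c)} If $\theta_k,\theta\in\Theta_0$, then $D(\theta_k,\theta)EW\le\log Q+C_0$.
\end{lem}

\begin{proof}
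By monotonicity we may assume that the samples have parameter $\theta$. Let $z=\log(f_{\theta_k}/f_\theta)$, and let $M\ge0$ be the largest sum of $z$ over a window, possibly empty, in any of the samples. We first show that
\begin{equation}\label{cusum}
P(M\ge y)\le CQe^{-y},\qquad y>0.
\end{equation}
Let $\tilde Z$ denote the partial sums of $z$ in one sample, and let $d=1+\lfloor1/(16H)\rfloor$. For $t<d$ we have $E(1-e^{\tilde Z(t)/2})^2=2(1-e^{-tH})\le\frac18$, so $P(\tilde Z(t)\ge-\log4)\ge\frac12$. Consider the event that $t$ is the last index below $d$ for which some window starting at $t+1$ has $z$-sum at least $y$. These events are disjoint, and the one with index $t$ is independent of $\tilde Z(t)$. Their union therefore has probability at most $2P(\sup\tilde Z\ge y-\log4)\le8e^{-y}$. All starting points are covered by at most $1+16nH$ groups of size $d$, which proves (\ref{cusum}). Hence $Ee^{M/2}\le C\sqrt Q$ and $EM\le\log Q+C$.

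Let $Z$ denote the partial sums of $z$ on arm $k$. Since $z$ is affine and decreasing, a win at $v$ implies $Z(v)\le M$. So (a) follows from (\ref{v1}), and (b) follows by summing $\min(p,C\sqrt Qe^{-vH})$ over $v\ge1$.

For (c), write $D=D(\theta_k,\theta)$. By Lorden (1970, Theorem 1), the mean overshoot of $Z$ over any level $y\ge0$ is at most $E_{\theta_k}z^2/D$. Use Wald's identity up to the first passage over $y$, and (\ref{v1}) after it. This gives
\begin{equation}\label{ren}
\sum_{v\ge1}P(Z(v)\le y)\le\frac yD+\frac{E_{\theta_k}z^2}{D^2}+\frac1H\le\frac{y+C_0}D.
\end{equation}
Now put $y=M$ and take expectations.
\end{proof}

For SSMC, consider the rounds that begin with fewer than $N$ observations. Let $T(\theta)$ be the largest number of observations held, at the start of such a round, by a leader with parameter at most $\theta$. Put $T(\theta)=0$ if there is no such leader.

Let $\theta\ge\theta_k$. If arm $k$ is sampled when it has $v\ge1$ observations, then $v<c_N$, or $v\le T(\theta)$, or $S_k(v)\ge L_\zeta(n_\zeta,v)$ for a leader with $\theta_\zeta>\theta$. Writing $W_k$ for the number of $v$ of the last kind, we get
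\begin{equation}\label{dec}
N_k\le1+c_N+T(\theta)+W_k.
\end{equation}

\begin{lem}\label{lem4}
Let $\theta<\theta'<\theta_1$ and $H=\min\{H(\theta,\theta'),H(\theta',\theta_1)\}$. Let $\beta$ be as in Lemma~{\rm\ref{lem2}} for the pair $(\theta',\theta_1)$. For all integers $m\ge1$,
\begin{align}
P(T(\theta)>m)&\le K^2e^{-2mH}+K\beta(m,c_m),\label{T1}\\
P(T(\theta)>m)&\le C(\log K)/(mH).\label{T2}
\end{align}
\end{lem}

\begin{proof}
Suppose that an arm $j$ with $\theta_j\le\theta$ leads with $u+1$ observations, where $u\ge m$. The largest sample size increases only when the leader is sampled. So some arm $i$, possibly $j$, was sampled as leader when it had $u$ observations. The tie-breaking rule gives $S_j(u+1)\ge S_i(u+1)$.

If $\theta_i>\theta'$, this is an event of the type in (\ref{v2}), with $V=m$. If $\theta_i\le\theta'$, then arm 1 did not win in the round in which $i$ was sampled. In that case either $S_1(v)\le S_i(v)$ for some $v\ge m$, which is again covered by (\ref{v2}), or the event
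\[
G_i=\{S_1(v)<L_i(m,v)\text{ for some }v\text{ with }c_m\le v\le m\}
\]
occurs. Thus $P(T(\theta)>m)\le K^2e^{-2mH}+P(\bigcup_{i:\theta_i\le\theta'}G_i)$, and (\ref{T1}) follows.

For (\ref{T2}) we may assume that $mH\ge8\log K$. Let $s=\lceil\log K\rceil$ and $m_1=\lfloor m/s\rfloor$. Consider first the indices $v\le m_1$, if there are any. Given arm 1, let $p$ be the probability that an independent sample of size $m_1$ from $f_{\theta'}$ has $L(m_1,v)>S_1(v)$ for some such $v$. The first $m$ rewards of arm $i$ contain $s$ disjoint samples of size $m_1$. So these indices contribute at most
\[
E\min(1,Kp^s)\le K^{1/s}Ep\le e\,\beta(m_1,0)\le Cs/(mH)
\]
to the probability of the union.

Next suppose that $S_1(v)<L_i(m,v)$ with $m/s<v\le m$, and let $\ell=\log(f_{\theta_1}/f_{\theta'})$. Either the sum of $\ell$ over the first $v$ rewards of arm 1 is at most 0, or its sum over the first $v\lfloor m/v\rfloor\ge m/2$ rewards of arm $i$ is positive. By (\ref{v1}), these indices contribute at most $e^{-mH/s}+Ke^{-mH/2}$. Adding the bounds gives (\ref{T2}).
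\end{proof}

\subsection{Proof of Theorem \ref{thm1} and Corollary \ref{cor1}}

Write $\delta=\delta_k$ and set
\[
\theta^+=\theta_1-\frac\delta{2\log A},\qquad\theta^-=\theta_1-\frac\delta2,\qquad m_0=\Big\lceil\frac{\log^3A}{\delta^2}\Big\rceil.
\]
We apply (\ref{dec}) with $\theta=\theta^-$. By (\ref{T1}), with $\theta'=\theta_1-\delta/4$, and Lemma \ref{lem2}(b),
\[
P(T(\theta^-)>m)\le\frac{C_0}{mD_k}\Big(\frac1{\log(mD_k)}+\frac1{1+c_m}\Big)\qquad\text{for }mD_k\ge e.
\]
Since $T(\theta^-)\le N$, summing over $m$ shows that $D_k[1+c_N+ET(\theta^-)]$ is bounded by the remainder in (\ref{main}).

Let $F=\{T(\theta^+)>m_0\}$. By (\ref{T2}), $P(F)\le C_0/\log A$. Off $F$, a leader with parameter in $(\theta^-,\theta^+]$ has at most $m_0$ observations. In the notation of Lemma \ref{lem3}, with $r=K$,
\begin{equation}\label{three}
W_k\le W(\theta^+,2N)+W(\theta^-,2m_0)+W(\theta^-,2N)\one_F.
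\end{equation}
The factors 2 are included for later use. Since $D_k/D(\theta_k,\theta^+)\le1+C_0/\log A$, Lemma \ref{lem3}(c) bounds the mean of the first term by $(\log A+C_0)/D_k$. Lemma \ref{lem3}(b) bounds the means of the other two by $C_0(\log\log A)/D_k$ and $C_0/D_k$. Therefore
\begin{equation}\label{Wk}
D_kEW_k\le\log A+C_0\log\log A,
\end{equation}
and (\ref{main}) follows.

Now assume (\ref{weak}) and let $A\to\infty$, so that $N\to\infty$. We have $D_k\log N=D_k\log A+D_k\log(1/D_k)\le C_0\log A$, so $D_kc_N=o(\log A)$ uniformly. Given $\eta>0$, choose $m_\eta$ with $c_{m_\eta}\ge1/\eta$. The sum in (\ref{main}) is at most $1+\log m_\eta+\eta(1+\log A)$. This proves (\ref{unif}). \qed

\medskip
For the corollary, we show that (\ref{unif}) implies that the Bayes risk is at most $1+o(1)$ times (\ref{bayes}). Lai's theorem gives the reverse inequality. Fix $\theta_j$ for $j\ne k$, and integrate $\pi\Delta_kEN_k$ over $\delta=\max_{j\ne k}\theta_j-\theta_k>0$. The range $\delta^2\le(\log N)/N$ contributes $O(\log N)$ because $N_k\le N$. By (\ref{unif}), so does the range $\delta\ge\eta$ for fixed $\eta>0$. In between,
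\[
\Delta_kEN_k\le[1+O(\eta)+o(1)]\,\frac2\delta\log(N\delta^2)
\]
uniformly, and $\int_{N^{-1/2}}^1(2/\delta)\log(N\delta^2)\,d\delta=\frac12(\log N)^2$. Let $\eta\to0$ and use the uniform continuity of $\pi$. \qed

\subsection{Proof of Theorem \ref{thm2}}

In this subsection all constants may depend on the configuration. Let $T=T(\theta)$, where $\theta$ is the largest inferior parameter. By (\ref{T1}) and Lemma \ref{lem2}(a),
\begin{equation}\label{Tfix}
P(T>m)\le Cm^{-1}e^{-\kappa c_m}+Cm^{-2}.
\end{equation}

\emph{Part} (a). Sufficiency is contained in Theorem \ref{thm1}. It also extends to end points of $\{\psi<\infty\}$ at which the mean is finite. Indeed (\ref{Tfix}) still holds there and gives $ET=o(\log N)$, while the elementary renewal theorem bounds the sum in (\ref{ren}) by $(1+o(1))y/D$ as $y\to\infty$.

For necessity take $K=2$. At $N=2n$ we have $N_2\ge\min(c_n,n/2)$, since otherwise arm 2 would have been forced in each of the last $n$ rounds. Efficiency for normal arms with arbitrarily large $D_2$ therefore requires $c_n=o(\log n)$.

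Suppose next that $c_n\le v$ for all $n$, where $v\ge1$ is an integer. Take exponentially distributed rewards, which Baudry, Kaufmann and Maillard (2020) identified as a difficult case for subsampling. For $m>v$ let $\epsilon=\eta m^{-1/v}$, with $\eta>0$ small and fixed. For either arm, a sum of $v$ rewards is below $\epsilon$ with probability of order $\epsilon^v$. A union bound over the windows of arm 2 therefore gives
\[
P(S_1(v)<\epsilon<\min\{Y_{21},L_2(m,v)\})\ge\kappa/m.
\]
On this event, arm 2 leads and $n_1\le v$ for as long as $n_2\le m$. So $P(N_2\ge m)\ge\kappa/m$ for $v<m\le N-v$.

If SSMC were efficient in this family, Theorem 2 of Lai and Robbins (1985) would give $P(D_2N_2\ge\alpha\log N)\to1$ for every $\alpha<1$. Splitting $EN_2=\sum_mP(N_2\ge m)$ at $m=\log^2N$ would then give $EN_2\ge(1/D_2+\kappa-o(1))\log N$, a contradiction.

\medskip
\emph{Part} (b), \emph{upper bound}. Write $D=D_k$ and $\lambda=\log N-\frac12\log\log N$. Let $Z$ denote the partial sums of $z=\log(f_{\theta_k}/f_{\theta_1})$ on arm $k$. By the Berry--Esseen theorem, $P(y\le Z(v)<y+1)\le C/\sqrt v$ for all $y$. So a given window of length $v$ from an optimal arm has $z$-sum at least $y$ with probability
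\[
E[e^{-Z(v)};Z(v)\ge y]\le Ce^{-y}/\sqrt v.
\]
Let $v_0=\lceil\lambda/(2D)\rceil$, which exceeds $c_N$ for large $N$. For $v\ge v_0$, the probability that $S_k(v)\ge L_j(N,v)$ for some optimal $j$ is at most
\[
E\min(1,e^{\lambda+C-Z(v)})=P(Z(v)\le\lambda+C+\chi),
\]
where $\chi$ is an independent standard exponential variable. By Chebyshev's inequality, $v_0=\sum_{v<v_0}P(Z(v)\le\lambda)+O(1)$. By (\ref{chan}) and (\ref{Tfix}), $ET=O(1)$. The counting argument for (\ref{dec}), followed by (\ref{ren}), now gives
\[
EN_k\le\sum_{v\ge1}P(Z(v)\le\lambda+C+\chi)+O(1)\le\lambda/D+O(1).
\]

\emph{Part} (b), \emph{lower bound}. Let $m=\lfloor N/K\rfloor-1$ and $V=\lceil2\lambda/D\rceil$. Let $\tau$ be the smaller of $V$ and the first $v$ with $S_k(v)<L_j(m,v)$ for some optimal $j$. A leader with $m$ observations is sampled by time $N$. If $T<m$, that leader is optimal, and so $N_k\ge\tau$. By (\ref{Tfix}), $EN_k\ge E\tau-o(1)$. Wald's identities give
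\[
DE\tau=EZ(\tau),\qquad E(Z(\tau)-D\tau)^2=O(\lambda).
\]
It remains to show that $\xi=\lambda-Z(\tau)$ has $E\xi^+=O(1)$.

Choose $y_0$ and $p<p'$ with $P(Y_{11}\le y_0)<p<p'<P(Y_{k1}\le y_0)$. Let $\mathcal T_v$ be the event that at least $p'v$ of the first $v$ rewards of arm $k$ are at most $y_0$. Let $P_0$ be the measure under which arm $k$ has parameter $\theta_1$, and let $G(x)=P_0(S_k(v)\le x,\mathcal T_v)$. Apply Lemma \ref{lem6} of the Appendix, with $h=1$ and $n=v$, to disjoint stretches of length $2v$. For optimal $j$ and $v<V$, this gives $P(L_j(m,v)>x)\le e^{-\kappa mG(x)}$. By (\ref{int}), $P_0(\tau=v,\mathcal T_v)\le C/N$. Changing measure,
\begin{equation}\label{loc}
P(\tau=v,\ \mathcal T_v,\ \xi\ge i)\le Ce^{\lambda-i}/N=Ce^{-i}/\sqrt{\log N},\qquad v<V.
\end{equation}

Let $F$ be the union of the events $\{\tau\le\sqrt\lambda\}$, $\{\mathcal T_v\text{ fails for some }v>\sqrt\lambda\}$ and $\{Z(V)<\lambda\}$. The first has probability at most
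\[
P\Big(\max_{v\le\sqrt\lambda}Z(v)>\lambda/2\Big)+e^{\lambda/2}P_0(\tau\le\sqrt\lambda)=O(1/\lambda),
\]
by Kolmogorov's inequality and Lemma \ref{lem1}. The other two have probability $O(1/\lambda)$ by the inequalities of Hoeffding and Chebyshev. Since $e^{-Z}$ is a martingale, $E\sup_{v\ge0}(-Z(v))\le1$. Hence $E(\xi^+\one_F)\le\lambda P(F)+1=O(1)$.

The event $\{\xi\le|Z(\tau)-D\tau|/\sqrt\lambda\}$ contributes $O(1)$ to $E\xi^+$, by the second Wald identity. Off this event and $F$, suppose that $\xi>0$ and $i\le\xi<i+1$. Then $\tau<V$, the event $\mathcal T_\tau$ occurs, and $|D\tau-\lambda|\le(i+1)(\sqrt\lambda+1)$. This leaves $O((i+1)\sqrt\lambda)$ possible values of $\tau$, so by (\ref{loc}) the probability is at most $C(i+1)e^{-i}$. As $\sum_i(i+1)^2e^{-i}<\infty$, we obtain $E\xi^+=O(1)$. \qed

\subsection{Proof of Theorem \ref{thm3}}

For $0<x\le\max_k\Delta_k$, let $\theta(x)$ be the parameter with mean $\psi'(\theta_1)-x$. Let $T_x=T(\theta(x/2))$, which is non-increasing in $x$, and let $x_0=\sigma\sqrt{K(\log K)/N}$. By (\ref{T2}), with $\theta'=\theta(x/4)$, and (\ref{pin}),
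\begin{equation}\label{Tx}
P(K(T_x-1)>t)\le CNx_0^2/(tx^2),\qquad t>0.
\end{equation}
The arms with $\Delta_k\le x_0$ contribute at most $Nx_0$ to the regret. For each other arm use (\ref{dec}) with $\theta=\theta(\Delta_k/2)$. Lemma \ref{lem3}(b), with $p=1$, and (\ref{pin}) give
\[
\Delta_kEW_k\le\frac{C\sigma^2}{\Delta_k}\log\Big(eK\Big(1+\frac{N\Delta_k^2}{\sigma^2}\Big)\Big)\le\frac{C\sigma^2\log K}{x_0}=\frac{CNx_0}K.
\]
For these arms let $N_k'=(N_k-2-c_N-W_k)^+$. By (\ref{dec}), $\sum_{k:\Delta_k\ge x}N_k'\le\min\{N,K(T_x-1)^+\}$. By (\ref{Tx}), the right side has mean at most $CN(x_0/x)^2\log(ex/x_0)$ when $x\ge x_0$. Integrating over $x>0$ gives $\sum_k\Delta_kEN_k'\le CNx_0$, and the upper bound follows.

For the lower bound we may take $K$ larger than an absolute constant, by the general bound in Section 2.1. Let $m=\lfloor N/2\rfloor$, $V=\lceil8N/K\rceil<m$ and $\Delta=\sqrt{(\log K)/(2V)}\le1$. Give arm 1 mean $\Delta$ and the other arms mean 0. Let $G_k$ be the event that $S_k(v)<L_1(m,v)$ for some $v\le V$. A change of measure, the Cauchy--Schwarz inequality and Lemma \ref{lem1} give
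\[
P(G_k)\le(Ce^{V\Delta^2}V/m)^{1/2}\le CK^{-1/4},\qquad k\ne1.
\]
If $N_1>m$, then arm 1 was sampled as leader when it had $m$ observations, and no arm won in that round. At most $K/8$ arms had more than $V$ observations, so at least $K/2$ of the events $G_k$ occurred. By Markov's inequality, $P(N_1>m)\le\frac12$ for large $K$. Hence $R_N\ge N\Delta/4\ge\kappa\sqrt{KN\log K}$. \qed

\subsection{Proof of Theorem \ref{thm4}}

Phase $m$ starts after at least $K(m-1)$ observations. So it suffices to bound the total cost of the phases $m\le\bar m:=2N/K$.

Generate the reference samples by applying the leader's quantile function to independent uniform variables. Applying the quantile function of a fixed $f_\theta$ to the same variables gives i.i.d.\ samples, which we call the \emph{$\theta$-references}. They are independent of the challenge samples. They lie termwise below the actual references when $\theta_\zeta\ge\theta$, and above them when $\theta_\zeta\le\theta$. For either test, the $\theta$-references of all phases up to $m$ can be joined into one sample of size at most $2m$.

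\medskip
\emph{Part} (a). Let $\Delta^{(m)}$ be the value of $\Delta_\zeta$ in phase $m$. If every entrant to the tournament has $\Delta_k\ge x>0$, then $\Delta^{(m)}\ge x$ and arm 1 has failed the first test. It then also fails against the $\theta(x)$-reference, with $\theta(x)$ as in Section 6.3. By Lemma \ref{lem2}(a) and (\ref{pin}), this has probability at most $C\sigma^2/(mx^2)$. So the smallest gap $\Delta_k$ among the entrants has mean at most $C\sigma/\sqrt m$.

Consider a match with $n$ observations per arm, between arms whose means differ by $x$. By (\ref{v2}) and (\ref{pin}), the worse arm advances with probability at most $e^{-nx^2/(4\sigma^2)}$. Round $s$ therefore raises the smallest remaining gap by at most $C\sigma/\sqrt{(3/2)^sm}$ in expectation. Summing over $s$ gives $E\Delta^{(2m)}\le C\sigma/\sqrt m$. The regret from step 1 is thus
\begin{equation}\label{step1}
\sum_{m\le\bar m}KmE\Delta^{(m)}\le\sum_k\Delta_k+C\sigma\sqrt{KN}.
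\end{equation}

The better arm wins each match with probability at least $\frac12$. So each round after the first at least halves the expected sum of the remaining gaps. Given the entrants, the regret of the tournament is then at most $Cm$ times the sum of their gaps. We charge $Cm\Delta_k$ to each entrant $k$.

Call a phase \emph{good for $k$} if $\Delta^{(m)}<\Delta_k/2$. In any other phase, steps 2 and 3 cost arm $k$ at most $Cm\Delta^{(m)}$. The total of these costs is at most a constant multiple of (\ref{step1}).

Let $W_k$ and $W_k'$ be the numbers of indices $v$ at which arm $k$ survives the comparison in the first and in the second test, in some good phase. Good phases add at most $2+W_k+W_k'$ observations to its challenge samples. If arm $k$ enters the tournament of a good phase $m$, then $m\le\max(W_k,W_k')$, so these values of $m$ sum to at most $2(W_k+W_k')$. Good phases therefore cost arm $k$ at most $C\Delta_k(1+W_k+W_k')$.

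Apply Lemma \ref{lem3}(b), with $r=p=1$, to the joined $\theta(\Delta_k/2)$-references. It shows that both $EW_k$ and $EW_k'$ are at most
\[
\min\Big\{\bar m,\ \frac{C\sigma^2}{\Delta_k^2}\log\Big(e+\frac{\bar m\Delta_k^2}{\sigma^2}\Big)\Big\}\le\frac{C\sigma\sqrt{\bar m}}{\Delta_k}.
\]
Summing the costs over $k$ proves (a).

\medskip
\emph{Part} (b). We first show that the leader of phase $m$ satisfies
\begin{equation}\label{lead}
P(\delta_\zeta\ge x)\le\frac{C_0}{mx^2\log(e+mx^2)},\qquad0<x\le\max_j\delta_j.
\end{equation}
It is enough to prove this bound for the winner of the tournament in phase $m$, with $mx^2$ large. By (\ref{v2}), except with probability $Ke^{-\kappa_0mx^2}$, the better arm wins every match in which the parameters differ by at least $x/(2K)$. In that case the winner's parameter is within $x/2$ of the best entrant's. If the winner $j$ has $\delta_j\ge x$, it follows that the current leader has $\delta_\zeta\ge x/2$ and that arm 1 failed both tests. Arm 1 then fails both tests against the $(\theta_1-x/2)$-references, and these two failures are independent.

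Let $a=mH(\theta_1-x/2,\theta_1)$. The first failure has probability at most $C/a$, by Lemma \ref{lem2}(a). For the second, the indices $v\ge m/\sqrt a$ contribute at most $e^{-2\sqrt a}$, by (\ref{v2}). If $U<m/\sqrt a$ and $U\le v<2U$, then $m_v\ge U\log^2(m/U)$. By monotonicity and Lemma \ref{lem1}, these $v$ contribute at most $C/\log^2(m/U)$. Summing over $U=1,2,4,\ldots$ shows that the second failure has probability at most $C/\log a$. This proves (\ref{lead}).

Take $\delta$, $\theta^+$, $\theta^-$ and $m_0$ as in Section 6.1, and let $H=H(\theta_k,\theta^-)$. Now call a phase good if $\theta_\zeta>\theta^-$, and define $W_k$ and $W_k'$ accordingly. Phase $m$ has at most $C_0m$ observations. By (\ref{lead}), the phases that are not good have expected total length at most $C_0(\log\log A)/D_k$. In good phases, arm $k$ is sampled in three ways.

\emph{The first test.} Let $F$ be the event that $\theta_\zeta\le\theta^+$ in some phase $m>m_0$. By (\ref{lead}), $P(F)\le C_0/\log A$. Inequality (\ref{three}) holds for the joined $\theta^+$- and $\theta^-$-references, and so does (\ref{Wk}).

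\emph{The second test.} Fix $v\ge1/\delta^2$. This index is examined in at most $C_0\log A$ phases, and $m_v\le C_0v\log^2A$ in each of them. Join the first $m_v$ terms of their $\theta^-$-references and apply Lemma \ref{lem3}(a). The index is counted in $W_k'$ with probability at most
\[
C_0(1+vH\log^3A)^{1/2}e^{-vH}\le C_0(\log A)^{3/2}e^{-vH/2}.
\]
Summing the minimum of this bound and 1, and adding $1/\delta^2$ for the smaller indices, gives $D_kEW_k'\le C_0\log\log A$.

\emph{The tournament.} To enter in a good phase $m$, arm $k$ must survive one of the two comparisons at $v=m$. By (\ref{v2}), this has probability at most $2e^{-2mH}$. The expected number of observations is at most $C_0\sum_{m=1,2,4,\ldots}me^{-2mH}\le C_0/D_k$.

Adding these bounds proves the inequality in (b). The statement on the Bayes risk follows from the proof of Corollary \ref{cor1}. \qed

\appendix
\section{Proof of Lemma \ref{lem1}}

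The plan is as follows. If $S(u)<L(m,u)$, we find a scale $J$ such that a similar inequality holds at about $J$ neighbouring lengths. At the same scale, windows shifted by $J$ act as separate trials, so that $Y_1,\ldots,Y_m$ supplies about $m/J$ competitors. The two factors of $J$ cancel. Lemmas \ref{lem5} and \ref{lem6} provide the two ingredients, and the scale is read off from the data.

We shall use the following fact. If $w\ge0$ is integrable, $S$ is a real random variable and $G(x)=E[w;S\le x]$, then
\begin{equation}\label{int}
E[we^{-aG(S)}]=\int e^{-aG}\,dG\le1/a,\qquad a>0.
\end{equation}

\begin{lem}\label{lem5}
There is an absolute integer $B$ with the following property. For every distribution of $X_1$ and every integer $J\ge1$, there are numbers $q_J(j)$, indexed by $j\in I_J=\{BJ,\ldots,(B+1)J-1\}$, such that
\[
P(S(j)<q_J(j)\text{ for some }j\in I_J)\le\tfrac1{16},\qquad P(S(j)\le q_J(j)\text{ for all }j\in I_J)\ge\tfrac1{96}.
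\]
\end{lem}

\begin{proof}
Let $\tilde S$ be an independent copy of $S$, so that $R=S-\tilde S$ is a symmetric random walk. Let $\rho_1,\ldots,\rho_{B+1}$ be its increments over successive blocks of length $J$, and let $\rho$ be their sum. We adapt the noise stability argument of Peres (2004). Stopping at the first positive value of $R$ in $I_J$ gives
\[
P\big(R(BJ)\le0<\max_{I_J}R\big)\le2P(\rho-\rho_{B+1}\le0<\rho)\le2P(\rho-2\rho_{B+1}\le0<\rho).
\]
Changing the sign of $\rho_{B+1}$ shows that the last probability equals $E[\operatorname{sgn}\rho_{B+1};\rho>0]$. By exchangeability this is at most $(B+1)^{-1}E(\sum_i\operatorname{sgn}\rho_i)^+\le\frac12(B+1)^{-1/2}$. So the left side of the display is at most $B^{-1/2}$.

Write $S(BJ)$ and $\tilde S(BJ)$ as their common quantile function evaluated at uniform variables $\omega$ and $\tilde\omega$, in such a way that $(S,\omega)$ and $(\tilde S,\tilde\omega)$ are i.i.d. Call the pair \emph{disordered} if the walk with the smaller uniform variable is strictly above the other somewhere in $I_J$. This has probability at most $2B^{-1/2}$.

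Let $\eta=1/48$ and $B=16\eta^{-4}$. There is a value of $(\tilde S,\tilde\omega)$, with $\eta\le\tilde\omega\le2\eta$, for which the conditional probability of disorder is at most $2B^{-1/2}/\eta=\eta/2$. Take $q_J$ to be this value of $\tilde S$. The first probability in the lemma is then at most $2\eta+\eta/2$, and the second is at least $\eta-\eta/2$.
\end{proof}

\begin{lem}\label{lem6}
Let $0<p<p'<1$, and let $h,n,v$ be positive integers with $v\ge nh$. Cut $X_1,X_2,\ldots$ into blocks of length $h$. Suppose that a fixed rule labels a block \emph{low}, with probability at most $p$. Let $\mathcal T$ be the event that at least $p'n$ of the first $n$ blocks are low. Let $\mathcal G$ be generated by a fixed set, possibly empty, of the $X_t$ with $2nh<t\le v$. Then for all $x$,
\[
P\Big(\min_{0\le t<nh}[S(t+v)-S(t)]\le x\,\Big|\,\mathcal G\Big)\ge\tfrac14(p'-p)^2\,n\,P(S(v)\le x,\ \mathcal T\mid\mathcal G).
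\]
\end{lem}

\begin{proof}
Let $\gamma=(p+p')/2$, and let $R_i$ be the number of low blocks among the first $i$, minus $\gamma i$. For $0\le i<n$ define
\begin{align*}
F_i&=\{R_i\le R_l\text{ for }0\le l\le i\},\\
G_i&=\{S(ih+v)-S(ih)\le x,\text{ and }R_{i+l}>R_i\text{ for }1\le l\le n\}.
\end{align*}
The $n$ events $F_i\cap G_i$ are disjoint, and each implies the event on the left side of the lemma. The event $F_i$ is independent of $(G_i,\mathcal G)$. The maximal inequality for averages of i.i.d.\ variables, applied backwards from block $i$, gives $P(F_i)\ge1-p/\gamma$. Also $P(G_i\mid\mathcal G)=P(G_0\mid\mathcal G)$, because the variables that generate $\mathcal G$ lie inside each of these windows and outside its first $n$ blocks.

We bound $P(G_0\mid\mathcal G)$ by the cyclic argument of the ballot theorem; see Tak\'acs (1967). On $\mathcal T$ we have $R_n\ge(p'-\gamma)n>0$. Extend the first $n$ steps of $R$ periodically, and let $r_i=\min_{l\ge i}R_l$ for the extended walk. Then $r_n-r_0=R_n$. Each increment $r_{i+1}-r_i$ is at most 1, and it is positive only if $R_l>R_i$ for all $l>i$. So at least $(p'-\gamma)n$ of the $n$ cyclic rotations of the first $n$ blocks make $R_1,\ldots,R_n$ all positive.

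Rotations preserve the law of the sequence and leave $S(v)$, $\mathcal T$ and $\mathcal G$ unchanged. Hence $P(G_0\mid\mathcal G)\ge(p'-\gamma)P(S(v)\le x,\mathcal T\mid\mathcal G)$. Summing over $i$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem1}]
Let $\mathcal A$ be the event that $S(u)<L(m,u)$ for some $u\le m$ in $[U,2U)$. It suffices to prove $P(\mathcal A)\le CU/m$ and then sum over $U=1,2,4,\ldots$ up to $V$. We may assume that $m\ge8U$. Comparison with disjoint windows gives $P(S(u)<L(m,u))\le u/m$, so we may also assume that $U$ exceeds a large absolute constant.

\emph{Step 1: the scale.} Let $b=\lfloor U/5\rfloor$, $h_J=(B+1)J$ and $n_J=\lfloor b/h_J\rfloor$. Let $J_*$ be the largest power of 2 with $h_{J_*}\le10^{-4}b$. For $J=1,2,4,\ldots,J_*$, call a block of length $h_J$ \emph{$J$-low} if, for some $j\in I_J$, its last $j$ terms have sum less than $q_J(j)$. By Lemma \ref{lem5}, this has probability at most $\frac1{16}$.

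Let $\phi_J$ be the proportion of $J$-low blocks among the $n_J$ successive blocks that start with $X_1$. Let $\phi_J'$ be the same proportion among the $n_J$ successive blocks that start with $X_{2b+1}$. Let $\hat J$ be the smallest $J$ with $\phi_J'\ge\frac12$. If there is none, put $\hat J=2J_*$, with the convention $\phi_{2J_*}=1$. Define
\[
w=\hat J^{-1}\one\{\phi_{\hat J}\ge\tfrac14\},\qquad G_v(x)=E[w;S(v)\le x].
\]

\emph{Step 2: the supply of competing windows.} For $3b\le v<2U$ we claim that
\begin{equation}\label{supply}
P(L(3U,v)\le x)\ge\kappa UG_v(x).
\end{equation}
The left side is unchanged if it is computed from $X$ instead of $Y$. Let $\mathcal G$ be generated by $X_{2b+1},\ldots,X_{3b}$, so that $\hat J$ is $\mathcal G$-measurable. On $\{\hat J=J\}$ with $J\le J_*$, apply Lemma \ref{lem6} with $p=\frac1{16}$, $p'=\frac14$, $h=h_J$ and $n=n_J\ge\kappa U/J$. On $\{\hat J=2J_*\}$ we have $w\le C/U$, and the first window alone suffices. Taking expectations proves (\ref{supply}).

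Call a window of $Y_1,\ldots,Y_m$ a \emph{$(J,v,x)$-competitor} if it has length $v$ and sum at most $x$ and, when $J>1$, the next $j$ terms of $Y_1,\ldots,Y_m$ exist and have sum at most $q_{J/2}(j)$ for every $j\in I_{J/2}$. Let $\mathcal N(J,v,x)$ be the event that there is no such competitor.

Cut $Y_1,\ldots,Y_m$ into stretches of length $4U$. In each stretch, look at the first window of length $v$ with sum at most $x$ that lies within the first $3U$ terms. Its end is a stopping time, so by Lemma \ref{lem5} it is a competitor with conditional probability at least $\frac1{96}$. By (\ref{supply}) and the independence of the stretches,
\begin{equation}\label{none}
P(\mathcal N(J,v,x))\le e^{-\kappa mG_v(x)},\qquad J=1,2,4,\ldots,2J_*.
\end{equation}

\emph{Step 3: exchangeability.} On $\mathcal A$, let $u$ be the \emph{largest} index in $[U,2U)$ with $S(u)<L(m,u)$. Given $\mathcal A$ and $u$, the variables $X_1,\ldots,X_u$ are exchangeable, because the conditioning involves them only through their sum. Write $P'$ and $E'$ for probability and expectation given $\mathcal A$.

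Swapping the $i$th block counted in $\phi_J$ with the $i$th block counted in $\phi_J'$ changes the sign of the difference of their indicators, and leaves the other differences unchanged. So these differences are orthogonal, and $E'(\phi_J-\phi_J')^2\le1/n_J$. Hence $d=\max_{J\le J_*}|\phi_J-\phi_J'|$ satisfies
\[
E'd\le\sum_{J\le J_*}(2h_J/b)^{1/2}\le\tfrac1{20},\qquad P'(w=0)\le P'(d>\tfrac14)\le\tfrac15.
\]

Let $\Gamma$ be the event that $\hat J>1$ and the block of length $h_{\hat J/2}$ ending with $X_u$ is $(\hat J/2)$-low. This block lies beyond $X_{3b}$. Swapping it with any block counted in $\phi_{\hat J/2}$ leaves $\hat J$ unchanged. Since $\phi'_{\hat J/2}<\frac12$,
\[
P'(\Gamma)=E'[\phi_{\hat J/2};\hat J>1]\le\tfrac12+\tfrac1{20}.
\]
So the event $\mathcal A'=\mathcal A\cap\{w>0\}\setminus\Gamma$ has probability at least $\frac14P(\mathcal A)$.

\emph{Step 4: counting.} Suppose that $\mathcal A'$ occurs and $\hat J>1$. Take any of the $\hat J/2$ lengths $v=u-j$ with $j\in I_{\hat J/2}$. A $(\hat J,v,S(v))$-competitor would give
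\[
L(m,u)\le S(v)+q_{\hat J/2}(j)\le S(u),
\]
where the second inequality holds because $\Gamma$ does not occur. This contradicts the choice of $u$, so $\mathcal N(\hat J,v,S(v))$ occurs. If $\hat J=1$, it occurs for $v=u$. In both cases
\[
\sum_{3b\le v<2U}w\,\one_{\mathcal N(\hat J,v,S(v))}\ge\tfrac12\quad\text{on }\mathcal A'.
\]
Take expectations, conditioning first on $X$. By (\ref{none}) and (\ref{int}),
\[
\tfrac18P(\mathcal A)\le\sum_{3b\le v<2U}E\big[we^{-\kappa mG_v(S(v))}\big]\le\frac{2U}{\kappa m}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} \textsc{Audibert, J.-Y.} and \textsc{Bubeck, S.} (2009). Minimax policies for adversarial and stochastic bandits. \textit{Proceedings of the 22nd Conference on Learning Theory}.

\bibitem{BMM} \textsc{Baransi, A., Maillard, O.-A.} and \textsc{Mannor, S.} (2014). Sub-sampling for multi-armed bandits. \textit{Proceedings of the European Conference on Machine Learning}.

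\bibitem{BKM} \textsc{Baudry, D., Kaufmann, E.} and \textsc{Maillard, O.-A.} (2020). Sub-sampling for efficient non-parametric bandit exploration. \textit{NeurIPS} \textbf{33}. arXiv:2010.14323.

\bibitem{BRC} \textsc{Baudry, D., Russac, Y.} and \textsc{Capp\'e, O.} (2021). On limited-memory subsampling strategies for bandits. arXiv:2106.10935.

\bibitem{Chan} \textsc{Chan, H.P.} (2020). The multi-armed bandit problem: An efficient nonparametric solution. \textit{Ann. Statist.} \textbf{48} 346--373. arXiv:1703.08285.

\bibitem{FRPU} \textsc{Feige, U., Raghavan, P., Peleg, D.} and \textsc{Upfal, E.} (1994). Computing with noisy information. \textit{SIAM J. Comput.} \textbf{23} 1001--1018.

\bibitem{GKL} \textsc{Garivier, A., Kaufmann, E.} and \textsc{Lattimore, T.} (2016). On explore-then-commit strategies. arXiv:1605.08988.

\bibitem{HS} \textsc{Hadiji, H.} and \textsc{Stoltz, G.} (2023). Adaptation to the range in $K$-armed bandits. \textit{J. Mach. Learn. Res.} \textbf{24}.

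\bibitem{Jin} \textsc{Jin, T., Xu, P., Xiao, X.} and \textsc{Anandkumar, A.} (2022). Finite-time regret of Thompson sampling algorithms for exponential family multi-armed bandits. arXiv:2206.03520.

\bibitem{Kau} \textsc{Kaufmann, E.} (2018). On Bayesian index policies for sequential resource allocation. \textit{Ann. Statist.} \textbf{46} 842--865.

\bibitem{Lai} \textsc{Lai, T.L.} (1987). Adaptive treatment allocation and the multi-armed bandit problem. \textit{Ann. Statist.} \textbf{15} 1091--1114.

\bibitem{LR} \textsc{Lai, T.L.} and \textsc{Robbins, H.} (1985). Asymptotically efficient adaptive allocation rules. \textit{Adv. Appl. Math.} \textbf{6} 4--22.

\bibitem{LS} \textsc{Lattimore, T.} and \textsc{Szepesv\'ari, C.} (2020). \textit{Bandit Algorithms}. Cambridge University Press.

\bibitem{Lor} \textsc{Lorden, G.} (1970). On excess over the boundary. \textit{Ann. Math. Statist.} \textbf{41} 520--527.

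\bibitem{MG} \textsc{M\'enard, P.} and \textsc{Garivier, A.} (2017). A minimax and asymptotically optimal algorithm for stochastic bandits. arXiv:1702.07211.

\bibitem{Per} \textsc{Peres, Y.} (2004). Noise stability of weighted majority. arXiv:math/0412377.

\bibitem{Ram} \textsc{Ramdas, A.} (2026). Asymptotically optimal regret in stochastic bandits via log-optimal asymptotic e-values. arXiv:2612.15875.

\bibitem{RZ} \textsc{Ren, H.} and \textsc{Zhang, C.-H.} (2024). On Lai's upper confidence bound in multi-armed bandits. arXiv:2410.02279.

\bibitem{Tak} \textsc{Tak\'acs, L.} (1967). \textit{Combinatorial Methods in the Theory of Stochastic Processes}. Wiley, New York.
\end{thebibliography}
\end{document}
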